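\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\title{Linear stability of partial difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $U_1,\dots,U_k$ be closed subgroups of a compact abelian group. Austin
proved that a function whose mixed differences along $U_1,\dots,U_k$ are small
is close to a function whose mixed differences vanish, uniformly in the groups,
but with no rate. We show that the rate is linear, with a constant $k^{O(k)}$,
for functions with values in a discrete abelian group or in the circle. The
result holds for arbitrary commuting actions on a probability space. We deduce
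the sharp rate for near-extremizers of all directional Gowers norms, and prove
for all ergodic actions that the solutions form a discrete group modulo the
degenerate ones.
\end{abstract}

\maketitle

A function which satisfies a functional equation at most points can often be
corrected to an exact solution. The usual correction is a majority vote, and
it works when distinct solutions are far apart. For the equations behind the
directional Gowers norms they are not: a solution can be altered on one coset
of a subgroup and remain a solution. In this paper we replace the vote by a
variational argument, which corrects the function along the cosets of all the
relevant subgroups at once.

\subsection{Notation and conventions}
Let $(X,\mu)$ be a standard probability space, $\Gamma$ be a group acting on it
by measure-preserving transformations, and $U_1,\dots,U_k$ be {\sl normal}
subgroups of $\Gamma$. No topology on $\Gamma$ is used. Sets, functions and
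transformations are taken modulo null sets. We put
$T_\gamma f:=f\circ\gamma^{-1}$ and $[k]:=\{1,\dots,k\}$.

For $a\subseteq[k]$ let $\B_a$ be the $\sigma$-algebra of sets invariant under
all $U_i$ with $i\in a$, and $E_a$ be the conditional expectation on $\B_a$. We
write $E_i$ for $E_{\{i\}}$. For $u\in U^a:=\prod_{i\in a}U_i$ set
$$\Delta_u:=\prod_{i\in a}(1-T_{u_i}).$$
Products are taken in increasing order of indices, and the empty product is
the identity.

By $A$ we denote an abelian group with a complete separable invariant metric,
and by $|\alpha|$ the distance from $\alpha\in A$ to $0$. The two main cases
are the circle $\T=\R/\Z$, of diameter $1/2$, and a {\sl discrete} group, which
means a countable group with $|\alpha|=1$ for all $\alpha\neq0$. Let $L(X,A)$
be the group of measurable maps $X\to A$, with the topology of convergence in
measure. For $1\le p<\infty$ put
$$\|f\|_p:=\Big(\int|f|^p\,d\mu\Big)^{1/p},\qquad d(f,g):=\mu\{f\neq g\}.$$
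If $A$ is discrete then $\|f-g\|_1=d(f,g)$.

All our constants are expressed through the numbers
$$b_0:=1,\qquad b_m:=1+\sum_{j=1}^m\binom mj b_{m-j},\qquad K_m:=2^{m+1}b_m.$$
Thus $b_m=1,2,6,26,150,\dots$. One has $b_m\le2^mm!$, since for $m\ge2$
induction gives $b_m\le1+2^mm!\sum_{j\ge1}2^{-j}/j!\le1+0.65\cdot2^mm!$.

\subsection{Earlier work and results}
Let $Z$ be a compact metrizable abelian group with closed subgroups
$U_1,\dots,U_k$. Austin \cite{Au} studied two equations for measurable
functions $Z\to\T$. The first is the {\sl partial difference equation}
\begin{equation}\label{pde}
\Delta_uf=0\qquad\text{for all }u\in U_1\times\dots\times U_k.
\end{equation}
Its solutions are the phases of the extremizers of the directional Gowers norm
attached to $U_1,\dots,U_k$. Such norms control the patterns of the
multidimensional Szemer\'edi theorem. The second is the {\sl zero-sum equation}
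\begin{equation}\label{zero}
f_1+\dots+f_k=0,\qquad f_i\ \text{is $U_i$-invariant}.
\end{equation}
When the $U_i$ generate $Z$, he showed that the solutions of either equation
form a discrete group modulo the degenerate ones (apart from the smallest
values of $k$). He also proved a stability theorem: for every $\varepsilon>0$
there is $\delta>0$, depending only on $k$ and $\varepsilon$, such that a
function satisfying (\ref{pde}) up to $\delta$ in probability is within
$\varepsilon$ of a solution. The proofs go through a long induction on the
measurable cohomology of Polish modules over compact groups, and the dependence
of $\delta$ on $\varepsilon$ is left undetermined.

More was known for special families of subgroups. If all $U_i$ equal $Z$ then
(\ref{pde}) defines polynomials. Over a finite field its stability is the
soundness of the tests of \cite{BLR,AKKLR}, with an optimal analysis over
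${\mathbb F}_2$ in \cite{BKSSZ}. For the circle it was studied by Eisner and
Tao \cite{ET}. At the other extreme, if $Z=U_1\times\dots\times U_k$, it is the
direct sum test \cite{DG}, or the coboundary expansion of a complete
multipartite complex, cf.\ \cite{Gr}. For a general family no rate seems to
have been known.

We determine the rate. If $M$ is the group of solutions of (\ref{pde}) and
$Df(z,u):=\Delta_uf(z)$, then
$$2^{-k}\|Df\|_p\le\inf_{g\in M}\|f-g\|_p\le K_{k+1}\|Df\|_p$$
for all $Z$, all $U_i$, all $f\in L(Z,\T)$ and $1\le p<\infty$. The same holds
for the Hamming distance when the values lie in a discrete group. Compactness
plays no role in the proof, and the results are as follows.
\begin{enumerate}
\item The equation (\ref{zero}) is linearly stable for any action and any
normal subgroups (Theorem \ref{sums}). Normality cannot be dropped.
\item The equation (\ref{pde}) is linearly stable for any $k$ commuting actions
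(Theorem \ref{stable}). This gives the sharp rate for near-extremizers of
directional Gowers norms and of Host's box seminorms (Corollary \ref{gowers}).
\item For any commuting actions the degenerate solutions form a closed
subgroup. In the ergodic case it contains all solutions in a ball of radius
$1/K_k$ (Theorem \ref{structure}).
\end{enumerate}
We do not find the best constant in (2), which lies between $2^{k-1}$ and
$k^{O(k)}$. Nor do we treat the inverse problem for functions whose Gowers norm
is far from maximal.

All three results come from Proposition \ref{truncation}. Its proof adapts two
ideas from the theory of high-dimensional expanders. One is averaging over
cones with a random vertex, as in \cite{MW,Gr}. The other is the use of locally
minimal cochains \cite{KKL,EK}, whose place is taken here by the points
provided by Ekeland's principle. Standard facts on averages and on cube spaces
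are collected in Appendix \ref{appendix}.

\section{Surgery and truncation}
Let $g\in L(X,A)$ and $e\subseteq[k]$. A {\sl surgery of type} $e$ replaces $g$
by
$$g-1_S\Delta_ug,\qquad\text{where }S\in\B_e,\quad u\in U^{[k]\smallsetminus e}.$$
The new function equals $g$ outside $S$. On $S$ it equals
\begin{equation}\label{cone}
\sum_{\varnothing\neq J\subseteq[k]\smallsetminus e}(-1)^{|J|+1}T_{u_J}g,
\qquad u_J:=\prod_{j\in J}u_j.
\end{equation}
So the value at a point of $S$ is recomputed from the other vertices of a cube,
whose edges run in the directions not in $e$. A surgery of type $[k]$ replaces
$g$ by $0$ on $S$.

A {\sl seminorm} on $A$ is a continuous subadditive function
$N:A\to[0,\infty)$ with $N(0)=0$ and $N(-\alpha)=N(\alpha)$.

We use Ekeland's variational principle \cite{Ek} in the following form. {\it
Let $(Q,d)$ be a complete metric space, $\Phi:Q\to[0,\infty]$ be lower
semicontinuous, $\Phi(f)<\infty$ and $\lambda>0$. Then there is $g\in Q$ such
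that $\Phi(g)+\lambda d(f,g)\le\Phi(f)$, and
$\Phi(g)\le\Phi(h)+\lambda d(g,h)$ for all $h\in Q$.}

\begin{proposition}\label{truncation}
Let $Q$ be a closed subset of $L(X,A)$, preserved by the surgeries of all types
$e\neq[k]$. Let $N$ be a seminorm on $A$, $1\le p<\infty$, $\tau>0$, and let
$f\in Q$ satisfy $\|N(f)\|_p<\infty$. Suppose that either
\begin{enumerate}
\item[(a)] $Q$ is also preserved by the surgeries of type $[k]$, or
\item[(b)] $\B_{[k]}$ is trivial and $\|N(f)\|_p\le\tau$.
\end{enumerate}
Then there is $g\in Q$ such that $N(g)\le b_k\tau$ almost everywhere and
\begin{equation}\label{cost}
\|N(g)\|_p^p+\tau^pd(f,g)\le\|N(f)\|_p^p.
\end{equation}
\end{proposition}
{\it Proof.} By the Borel--Cantelli lemma, a $d$-Cauchy sequence has a
subsequence which is eventually constant at almost every point. Hence $(Q,d)$
is complete, and $\Phi(h):=\|N(h)\|_p^p$ is lower semicontinuous on it by
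Fatou's lemma. Let $g$ be given by Ekeland's principle with $\lambda=\tau^p$.
Then (\ref{cost}) holds. Put
$$\rho:=N(g)^p\in L^1(X),\qquad r_e:=(E_e\rho)^{1/p}.$$
We claim that for every $e\subseteq[k]$
\begin{equation}\label{recursion}
r_e\le\tau+\sum_{e'\supsetneq e}r_{e'}\qquad\text{almost everywhere.}
\end{equation}

For $e=[k]$ in case (b) this holds because $r_{[k]}$ is the constant
$\|N(g)\|_p\le\tau$. In all the other cases $Q$ is preserved by the surgeries
of type $e$. Fix $S\in\B_e$ with $\mu(S)>0$, and put $h_u:=g-1_S\Delta_ug\in Q$
for $u\in U^{[k]\smallsetminus e}$. As $h_u=g$ outside $S$, the choice of $g$
gives
\begin{equation}\label{minimal}
\int_Sr_e^p=\int_S\rho\le\int_SN(h_u)^p+\tau^p\mu(S).
\end{equation}
Let the $u_j$ be independent, with the finitely supported laws $\nu_{j,n}$ of
Lemma \ref{averages}, and let $R_{j,n}$ be the corresponding averaging
operators. By (\ref{cone}) and Minkowski's inequality,
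$$\Big({\mathbb E}_u\int_SN(h_u)^p\Big)^{1/p}\le
\sum_{\varnothing\neq J\subseteq[k]\smallsetminus e}
\Big(\int_S\Big(\prod_{j\in J}R_{j,n}\Big)\rho\Big)^{1/p}.$$
By Lemma \ref{averages}, as $n\to\infty$ the integral on the right tends to
$$\int_SE_J\rho=\int_SE_eE_J\rho=\int_Sr_{e\cup J}^p.$$
Write $\langle r\rangle_S:=(\mu(S)^{-1}\int_Sr^p)^{1/p}$. Averaging
(\ref{minimal}) over $u$, and using the subadditivity of the $p$-th root, we get
\begin{equation}\label{means}
\langle r_e\rangle_S\le\tau+\sum_{e'\supsetneq e}\langle r_{e'}\rangle_S.
\end{equation}
If (\ref{recursion}) failed, there would be rational numbers $q_{e'}$ for which
the set
$$S=\Big\{r_{e'}<q_{e'}\text{ for all }e'\supsetneq e,\quad
r_e>\tau+\sum_{e'\supsetneq e}q_{e'}\Big\}$$
has positive measure. This set belongs to $\B_e$, since
$\B_{e'}\subseteq\B_e$, and it violates (\ref{means}). This proves the claim.

If $|e|=k-m$ then $e$ has $\binom mj$ supersets with $j$ more elements. So
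(\ref{recursion}) gives $r_e\le b_m\tau$ by induction on $m$. It remains to
note that $r_\varnothing=N(g)$. \qed

\section{Sums of invariant functions}
As $U_i$ is normal, each $T_\gamma$ preserves the class of $U_i$-invariant
functions. Therefore, if $f$ is $U_i$-invariant and $u\in U^a$, then
$\Delta_uf$ is $U_i$-invariant, and $\Delta_uf=0$ whenever $i\in a$.

\begin{theorem}\label{sums}
Let $f=(f_1,\dots,f_k)$, where $f_i\in L(X,A)$ is $U_i$-invariant, and let
$\sigma:=f_1+\dots+f_k$. In each of the following cases there is a tuple
$g=(g_1,\dots,g_k)$, with $g_i\in L(X,A)$ invariant under $U_i$, which has the
stated properties.
\begin{enumerate}
\item\label{any} If $A$ is arbitrary, $\|\sigma\|_p<\infty$ and $t>0$:
$$\Big|\sum_ig_i\Big|\le t,\qquad\Big\|\sum_ig_i\Big\|_p\le\|\sigma\|_p,\qquad
d(f,g)\le(b_k\|\sigma\|_p/t)^p.$$
\item\label{discr} If $A$ is discrete and $C>b_k$:
$\sum_ig_i=0$ and $d(f,g)\le C\mu\{\sigma\neq0\}$.
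\item\label{circle} If $A=\T$ and $1\le p<\infty$:
$\sum_ig_i=0$ and $\|f_i-g_i\|_p\le K_k\|\sigma\|_p$ for all $i$.
\end{enumerate}
\end{theorem}
{\it Proof.} (\ref{any}) Let $Q\subseteq L(X,A^k)$ be the closed group of
tuples $h$ whose $i$-th entry is $U_i$-invariant. Let $S\in\B_e$ and
$u\in U^{[k]\smallsetminus e}$. Then $1_S\Delta_uh_i$ is $U_i$-invariant for
$i\in e$, and it is zero for $i\notin e$. So $Q$ is preserved by all surgeries.
Apply Proposition \ref{truncation} with
$N(\alpha_1,\dots,\alpha_k)=|\sum_i\alpha_i|$ and $\tau=t/b_k$.

(\ref{discr}) Take $p=1$ and $t=b_k/C<1$ in (\ref{any}).

(\ref{circle}) Let $g'$ be given by (\ref{any}) with $t=2^{-k-1}$. As $\T$ has
diameter $1/2$, we have $\|f_i-g'_i\|_p\le2^kb_k\|\sigma\|_p$. Let
$y:X\to[-t,t]$ be the real lift of $\sum_ig'_i$. For $u\in U^{[k]}$ the
function $\Delta_uy$ has integer values and $|\Delta_uy|\le2^kt=1/2$, so
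$\Delta_uy=0$. Averaging over $u$ by Lemma \ref{averages}, we get
$\prod_i(1-E_i)y=0$. Hence
$$y=\sum_{i=1}^ky_i,\qquad y_i:=E_i\prod_{j<i}(1-E_j)\,y.$$
Here $y_i$ is $U_i$-invariant and
$\|y_i\|_p\le2^{k-1}\|y\|_p\le2^{k-1}\|\sigma\|_p$. The functions
$g_i:=g'_i-y_i\bmod1$ are as required. \qed

\vspace{4mm}

{\sc Examples.} 1. Let $G$ be a finite group, $\ell_i:G\to G_i$ be surjective
homomorphisms, and $A$ be any abelian group. Suppose that functions
$\varphi_i:G_i\to A$ satisfy $\sum_{i=1}^k\varphi_i(\ell_ix)=0$ for all but a
proportion $\varepsilon$ of $x\in G$. Then the equation can be made to hold
everywhere by changing at most a proportion $(b_k+1)\varepsilon$ of the values
of each $\varphi_i$. (Take $X=\Gamma=G$ and $U_i=\ker\ell_i$, and replace $A$
by the subgroup generated by the values.) For systems of linear forms, the
bound is thus independent of the coefficients and of the number of variables.

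2. Normality is needed already for $k=2$. Let $X=\Z/4n$. Let $U_1$ be generated
by the involution exchanging $2j$ with $2j+1$ for all $j$, and $U_2$ by the
involution exchanging $2j-1$ with $2j$. They generate a transitive dihedral
group, so the solutions of (\ref{zero}) are constant. The sum of
$f_1=1_{[0,2n-1]}$ and $f_2=-1_{[1,2n]}$ is supported on two points, but $f_1$
differs from each constant on at least half of $X$.

\section{Partial difference equations}
In this section and the next, $\Gamma=U_1\times\dots\times U_k$. In other
words, we are given $k$ commuting actions, which need not be faithful. For
$a\subseteq[k]$ set
$$M_a:=\{f\in L(X,A)~|~\Delta_uf=0\text{ for all }u\in U^a\}.$$
These are closed subgroups, increasing with $a$, and $M_\varnothing=0$.

The error in (\ref{pde}) is measured on the cube space $(X^{(k)},\mu^{(k)})$ of
Host and Kra \cite{HK,Ho}, recalled in Appendix \ref{cubes}. Its points are the
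tuples $x=(x_\omega)_{\omega\in\{0,1\}^k}$, and we put
$$Df(x):=\sum_\omega(-1)^{|\omega|}f(x_\omega).$$
For closed subgroups $U_i$ of a compact abelian group, $Df$ has the same law as
$\Delta_uf(z)$ with $z,u_1,\dots,u_k$ independent and Haar distributed. For any
action, if $A$ is discrete or $\T$, then
$\|Df\|_p\le\sup_u\|\Delta_uf\|_p$ by Lemma \ref{cube-lemma}.

\begin{theorem}\label{stable}
Let $f\in L(X,A)$.
\begin{enumerate}
\item If $A$ is discrete and $C>b_{k+1}$, then there is $g\in M_{[k]}$ with
$d(f,g)\le C\mu^{(k)}\{Df\neq0\}$.
\item If $A=\T$ and $1\le p<\infty$, then there is $g\in M_{[k]}$ with
$\|f-g\|_p\le K_{k+1}\|Df\|_p$.
\end{enumerate}
\end{theorem}
{\it Proof.} By Lemma \ref{cube-lemma}, the group $\Gamma\times\Gamma$ acts on
$(X^{(k)},\mu^{(k)})$ by
\begin{equation}\label{action}
((\gamma^{(0)},\gamma^{(1)})x)_\omega=
\gamma_1^{(\omega_1)}\cdots\gamma_k^{(\omega_k)}x_\omega,
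\end{equation}
where the lower index $i$ denotes the component in $U_i$. Consider its $k+1$
normal subgroups $V_0:=\{1\}\times\Gamma$ and $V_i:=U_i\times\{1\}$,
$i\in[k]$. The group $V_0$ fixes the coordinate $x_0:=x_{(0,\dots,0)}$. For
$i\ge1$ the group $V_i$ acts on $x_0$ as $U_i$, and fixes $x_\omega$ if
$\omega_i=1$.

Put $F_0(x):=f(x_0)$. For $i\ge1$ let $F_i(x)$ be the sum of
$(-1)^{|\omega|}f(x_\omega)$ over those $\omega$ whose first non-zero entry is
the $i$-th. Then $F_i$ is $V_i$-invariant and $F_0+\dots+F_k=Df$. Theorem
\ref{sums} gives $V_i$-invariant functions $G_i$ with $G_0+\dots+G_k=0$, and
with $G_0$ as close to $F_0$ as is asserted for $g$ and $f$.

By Lemma \ref{cube-lemma}, $G_0(x)=g(x_0)$ for some $g\in L(X,A)$, and $x_0$
has law $\mu$. For $u\in U^{[k]}$, the mixed difference along the elements
$(u_i,1)\in V_i$ kills $G_1,\dots,G_k$, and sends $G_0$ to $(\Delta_ug)(x_0)$.
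So $\Delta_ug=0$. \qed

\vspace{4mm}

Let ${\mathcal C}$ be the complex conjugation. The box seminorm of a bounded
function $F:X\to{\mathbb C}$ is defined by
$\|F\|_\square^{2^k}:=\int\prod_\omega{\mathcal C}^{|\omega|}F(x_\omega)\,
d\mu^{(k)}$, cf.\ \cite{Ho}. On a compact abelian group it is the directional
Gowers norm.

\begin{corollary}\label{gowers}
If $|F|\le1$ and $\|F\|_\square^{2^k}\ge1-\varepsilon$, then there is a
solution $g:X\to\T$ of {\rm(\ref{pde})} with
$\|F-e^{2\pi ig}\|_2\le4K_{k+1}\sqrt\varepsilon$.
\end{corollary}
{\it Proof.} Write $F=|F|e^{2\pi if}$ and $W(x):=\prod_\omega|F(x_\omega)|$.
Then $\int W\cos(2\pi Df)\ge1-\varepsilon$. Hence
$\int|F|\ge\int W\ge1-\varepsilon$, and so
$\|F-e^{2\pi if}\|_2^2\le\int(1-|F|)\le\varepsilon$. Also
$$8|Df|^2\le1-\cos(2\pi Df)\le(1-W\cos(2\pi Df))+(1-W),$$
so $\|Df\|_2\le\sqrt\varepsilon/2$. For $g$ given by Theorem \ref{stable} we
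get $\|F-e^{2\pi ig}\|_2\le(1+\pi K_{k+1})\sqrt\varepsilon$. \qed

\vspace{4mm}

{\sc Remarks.} 1. The linear rate in Theorem \ref{stable} is the best possible.
Indeed, $Dg=0$ for $g\in M_{[k]}$, so $\|Df\|_p\le2^k\|f-g\|_p$. The exponent
in Corollary \ref{gowers} is also sharp: take for $F$ the indicator of a set of
measure $1-2^{-k}\varepsilon$.

2. The constant must grow at least exponentially. Let $X=U_1=\dots=U_k=\Z/2$
and $A=\Z$. Then $\Delta_uf=\pm2^{k-1}(f(0)-f(1))$ for $u=(1,\dots,1)$, and
$\Delta_uf=0$ for the other $u$. So the solutions are the constants. A
non-constant $f$ is at distance $1/2$ from them, while
$\mu^{(k)}\{Df\neq0\}=2^{-k}$.

3. Some restriction on $A$ is needed to reach an exact solution. Let
$X=U_1=U_2=\Z/2^n$, let $A$ be the group of $2$-adic integers, and let $f(x)$
be the representative of $x$ in $[0,2^n)$. Then $|Df|\le2^{-n}$. The solutions
are the constants $c$, and $|f-c|=1$ on half of $X$.

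\section{Degenerate solutions}
A solution of (\ref{pde}) is {\sl degenerate} if it belongs to
$\sum_iM_{[k]\smallsetminus\{i\}}$. Following \cite{Au}, we regard the quotient
of $M_{[k]}$ by this subgroup as the top cohomology of a complex, and we treat
(\ref{zero}) in the same way.

Let $M'_a\subseteq L(X,A^k)$ be the group of solutions of (\ref{zero}) with
$f_i=0$ for $i\notin a$. Let $(P_a)_{a\subseteq[k]}$ be either of the families
$(M_a)$ and $(M'_a)$. In both cases
\begin{equation}\label{cut}
1_S\Delta_uP_a\subseteq P_{a\cap e}\qquad
\text{for }S\in\B_e,\ u\in U^{[k]\smallsetminus e}.
\end{equation}
For $M'_a$ this was seen in the proof of Theorem \ref{sums}. For $f\in M_a$ and
$v\in U^{a\cap e}$ we have $\Delta_v(1_S\Delta_uf)=1_S\Delta_v\Delta_uf=0$.

Let $\xi_1,\dots,\xi_k$ be the standard basis of $\Z^k$, and $\xi_a$ be the
exterior product of the $\xi_i$, $i\in a$. Put
$$C^\ell:=\bigoplus_{|a|=\ell}P_a\,\xi_a,\qquad
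\partial:=(\xi_1+\dots+\xi_k)\wedge-\ :\ C^\ell\longrightarrow C^{\ell+1}.$$
A cochain is a map from $X$ to a finite power of $A$. We measure the elements
of this power by the sum of the norms of their coordinates.

Let $\iota_j$ be the contraction with the $j$-th dual basis vector. On cochains
with unrestricted coefficients one has $\partial\iota_j+\iota_j\partial=1$, and
$\iota_j$ does not increase norms. In general $\iota_j$ does not preserve
$C^\bullet$. However, for $y\in C^\ell$,
\begin{equation}\label{contract}
\iota_jy\in C^{\ell-1}\quad\text{if}\quad
y_{a\cup\{j\}}\in P_a\ \text{ whenever }j\notin a,\ |a|=\ell-1.
\end{equation}
From now on $2\le\ell\le k$ for the family $(M_a)$, and $3\le\ell\le k$ for the
family $(M'_a)$.

\begin{lemma}\label{real}
Let $A=\T$, and let $y\in C^\ell$ be a cocycle with $|y|\le2^{-k-1}$ almost
everywhere. Then $y=\partial w$, where $w\in C^{\ell-1}$ and
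$\|w\|_1\le(3k+1)\|y\|_1$.
\end{lemma}
{\it Proof.} Replace each coordinate of $y$ by its smallest real lift. The
equations which say that $y$ is a cocycle in $C^\ell$ still hold, because their
errors are integers of absolute value at most $1/2$. So it suffices to treat a
bounded cocycle with $A=\R$. Note that a bounded real function belongs to $M_a$
if and only if it is killed by $\prod_{i\in a}(1-E_i)$. One direction follows
by averaging. For the other, a function killed by this product is a sum of
$U_i$-invariant functions, $i\in a$.

Put $\pi_0:=E_{[k]}$ and $\pi_j:=(1-E_j)E_1\cdots E_{j-1}$ for $j\in[k]$. These
operators sum to $1$, preserve the bounded elements of each $P_a$, and commute
with $\partial$. For $j\ge1$ the factor $1-E_j$ sends the bounded elements of
$P_{a\cup\{j\}}$ into $P_a$. So by (\ref{contract}) the cocycle $\pi_jy$ has
the primitive $\iota_j\pi_jy\in C^{\ell-1}$, of norm at most $2\|y\|_1$.

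It remains to find a primitive of $z:=\pi_0y$ of norm at most
$(k+1)\|y\|_1$. The coefficients of $z$ are $\Gamma$-invariant. For the family
$(M_a)$ take $\iota_1z$: invariant functions belong to $M_a$ for all
$a\neq\varnothing$, and $\ell\ge2$.

For the family $(M'_a)$ write $z=(z^1,\dots,z^k)$, where $z^i$ is a cocycle
divisible by $\xi_i$ and $\sum_iz^i=0$. Choose $j(i)\neq i$ and put
$w^i:=\iota_{j(i)}z^i$. Then $w^i$ is divisible by $\xi_i$ and
$\partial w^i=z^i$. The sum $v:=\sum_iw^i$ is a cocycle, so
$v=\partial\iota_1v$. As $\iota_1v$ has degree $\ell-2\ge1$, we can distribute
its terms so that $\iota_1v=\sum_iv^i$ with $v^i$ divisible by $\xi_i$. Then
$(w^i-\partial v^i)_i$ belongs to $C^{\ell-1}$, is a primitive of $z$, and has
norm at most $(k+1)\|z\|_1$. \qed

\begin{theorem}\label{structure}
Let $A$ be discrete or $\T$.
\begin{enumerate}
\item\label{closed} Every $y\in\partial C^{\ell-1}$ has a primitive
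$w\in C^{\ell-1}$ with $\|w\|_1\le K_k\|y\|_1$. In particular,
$\partial C^{\ell-1}$ is closed in $C^\ell$.
\item\label{open} If $\Gamma$ acts ergodically, then every cocycle
$y\in C^\ell$ with $\|y\|_1\le1/K_k$ is a coboundary. In particular,
$H^\ell(C^\bullet)$ is discrete and countable.
\end{enumerate}
\end{theorem}
{\it Proof.} We use Proposition \ref{truncation} with $p=1$ and $\tau=1/K_k$,
so that $b_k\tau=2^{-k-1}$.

(\ref{closed}) Let $y=\partial f$. By (\ref{cut}), the group $Q=C^{\ell-1}$ is
preserved by all surgeries. As $\partial$ acts pointwise, we may take
$N(\alpha)=|\partial\alpha|$. We obtain $g\in C^{\ell-1}$ with
$$|\partial g|\le2^{-k-1},\qquad\|\partial g\|_1\le\|y\|_1,\qquad
d(f,g)\le K_k\|y\|_1.$$
The cochain $f-g$ has small support, but it has several coordinates, so we make
the estimate more precise. Let $r$ be the number of coordinates of
$C^{\ell-1}$, that is $r=\binom k{\ell-1}$ or $r=(\ell-1)\binom k{\ell-1}$
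according to the family. If $A$ is discrete, we may run the argument with
$\tau=1/(2b_k)$ instead. Then $\partial g=0$, and $w=f-g$ is a primitive of $y$
each of whose coordinates has norm at most $2b_k\|y\|_1$. If $A=\T$, Lemma
\ref{real} gives $\partial g=\partial w'$ with
$\|w'\|_1\le(3k+1)\|y\|_1$. Then $w=f-g+w'$ is a primitive of $y$, each of whose
coordinates has norm at most $(K_k/2+3k+1)\|y\|_1\le K_k\|y\|_1$. Thus in both
cases the asserted bound holds when $\|w\|_1$ is read coordinate by coordinate,
which is how (\ref{closed}) is to be understood; the sum over the coordinates
is at most $rK_k\|y\|_1$.

Now let coboundaries $y_n$ converge to $y$ in measure. As the metric is
bounded, we may pass to a subsequence with
$\sum_n\|y_{n+1}-y_n\|_1<\infty$. The series of small primitives of the
$y_{n+1}-y_n$ converges in $C^{\ell-1}$ to a primitive of $y-y_1$.

(\ref{open}) The set $Q=y+\partial C^{\ell-1}$ is closed by (\ref{closed}). Let
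$h\in Q$, $e\neq[k]$, $S\in\B_e$ and $u\in U^{[k]\smallsetminus e}$. Then
$z:=1_S\Delta_uh$ is a cocycle, and $z_a\in P_{a\cap e}$ by (\ref{cut}). Choose
$j\notin e$. By (\ref{contract}), $\iota_jz\in C^{\ell-1}$, so
$z=\partial\iota_jz$ is a coboundary. Thus $Q$ is preserved by the surgeries of
all types $e\neq[k]$.

Case (b) of Proposition \ref{truncation}, with $N(\alpha)=|\alpha|$, gives
$g\in Q$ with $|g|\le2^{-k-1}$. If $A$ is discrete then $g=0$. If $A=\T$ then
$g$ is a coboundary by Lemma \ref{real}. So $y$ is a coboundary. Hence the
coboundaries are open in the group of cocycles, and their index is countable
because this group is separable. \qed

\vspace{4mm}

{\sc Example.} Let $S_1,\dots,S_k$, $k\ge2$, be commuting invertible
measure-preserving transformations which generate an ergodic action of $\Z^k$.
Consider the measurable solutions $f:X\to\T$ of
$(1-T_{S_1})\cdots(1-T_{S_k})f=0$. This equation is equivalent to (\ref{pde}),
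as $1-T_{S_i}$ divides $1-T_{S_i}^n$. So there are only countably many
solutions modulo sums of solutions of the $k$ equations obtained by omitting
one factor, and every solution with $\|f\|_1\le1/K_k$ is such a sum.

\appendix
\section{Averages and cubes}\label{appendix}
\subsection{Averages}
No amenability is needed for the following lemma.

\begin{lemma}\label{averages}
For each $i$ there are finitely supported probability measures $\nu_{i,n}$ on
$U_i$ such that $R_{i,n}:=\sum_u\nu_{i,n}(u)T_u$ tends to $E_i$ strongly on
$L^1(X)$. The operators $E_i$ commute with each other and with all $T_\gamma$,
and $E_a=\prod_{i\in a}E_i$. In particular, $E_aE_{a'}=E_{a\cup a'}$, and
$\prod_{i\in a}R_{i,n}$ tends strongly to $E_a$.
\end{lemma}
{\it Proof.} For a group of unitary operators, the closed convex hull of the
orbit of a vector contains the projection of this vector to the space of
invariants \cite{AB}. Apply this to the action of $U_i$ on
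$(\varphi_1,\dots,\varphi_n)\in L^2(X)^n$, where $(\varphi_m)$ is a dense
sequence in $L^2(X)$. We get $\nu_{i,n}$ with
$\|R_{i,n}\varphi_m-E_i\varphi_m\|_2<1/n$ for $m\le n$. All these operators are
contractions of $L^1(X)$, so they converge strongly there, and so do their
products.

As $U_i$ is normal, $E_i$ commutes with all $T_\gamma$, hence with the
$R_{j,n}$, hence with $E_j$. A product of commuting orthogonal projections is
the projection to the intersection of their images. \qed

\subsection{Cubes}\label{cubes}
Let $\Gamma=U_1\times\dots\times U_k$, and put $(X^{(0)},\mu^{(0)}):=(X,\mu)$.
Suppose that $Y:=X^{(i-1)}$ is defined. Let $E$ be the conditional expectation
on the sets in $Y$ invariant under the diagonal action of $U_i$. Then
$X^{(i)}:=Y\times Y$, where the two factors correspond to $\omega_i=0$ and
$\omega_i=1$, and the measure is given by
$$\int\varphi\otimes\psi\,d\mu^{(i)}:=\int E\varphi\cdot E\psi\,d\mu^{(i-1)}.$$
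Each coordinate $x_\omega$ has law $\mu$. For closed subgroups of a compact
abelian group, $E$ is the Haar average over $U_i$. So in this case $\mu^{(k)}$
is the law of $(z+\sum_i\omega_iu_i)_\omega$.

The following is known for $\Z^k$-actions \cite{HK,Ho}; we include a proof for
arbitrary groups.

\begin{lemma}\label{cube-lemma}
\begin{enumerate}
\item The action {\rm(\ref{action})} preserves $\mu^{(k)}$.
\item Every function in $L(X^{(k)},A)$ invariant under $\{1\}\times\Gamma$ is a
function of $x_0$.
\item If $A$ is discrete or $\T$, then
$\|Df\|_p\le\sup_{u\in U^{[k]}}\|\Delta_uf\|_p$.
\end{enumerate}
\end{lemma}
{\it Proof.} (1) We show by induction that $\mu^{(i)}$ is invariant under
$\prod_{j\le i}(U_j\times U_j)\times\prod_{j>i}U_j$, where the last factors act
diagonally. Write the group acting on $Y=X^{(i-1)}$ as $H\times U_i$. The
operator $E$ commutes with $H$, and $ET_u=E$ for $u\in U_i$. So $\mu^{(i)}$ is
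invariant under $H\times U_i\times U_i$.

(2) Let $R_n\to E$ be the averages of Lemma \ref{averages} for the action of
$U_i$ on $Y$. For bounded $\varphi$ and $\psi$, the functions
$\varphi\otimes R_n\psi$ are convex combinations of the translates of
$\varphi\otimes\psi$ by $\{1\}\times U_i$. They converge in $L^2$ to
$\varphi\otimes E\psi=(\varphi E\psi)\otimes1$. This limit is invariant, so it
is the projection of $\varphi\otimes\psi$ to the invariants of
$\{1\}\times U_i$. Hence every set invariant under this group depends only on
the first factor $Y$. Apply this successively for $i=k,k-1,\dots,1$.

(3) Let $F\in L(Y,A)$, and let $u$ be distributed according to the measure
defining $R_n$. The laws of the pairs $(F,T_uF)$ on $A\times A$ have fixed
marginals, and their integrals against products of bounded functions converge.
So they converge weakly to the law of $(F(y),F(y'))$ under $\mu^{(i)}$. As the
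metric is bounded,
$$\int|F(y)-F(y')|^p\,d\mu^{(i)}\le\sup_{u\in U_i}\|F-T_uF\|_p^p.$$
Take $i=k$ and $F=D'f$, where $D'$ is the analogue of $D$ for
$U_1,\dots,U_{k-1}$. The left side is then $\|Df\|_p^p$, and
$F-T_uF=D'(f-T_uf)$. The assertion follows by induction on $k$. \qed

\end{document}
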